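\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Sum}{\mathfrak{Sum}}
\newcommand{\Prod}{\mathfrak{Prod}}
\newcommand{\Dial}{\mathfrak{Dial}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ex}{{\textstyle\coprod}}
\newcommand{\All}{{\textstyle\prod}}
\newcommand{\bemph}[1]{\textbf{\emph{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{G\"odel Fibrations via Orthogonality}
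\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Trotta, Spadetto and de Paiva that the G\"odel fibrations are exactly the instances of the Dialectica construction. It rests on one observation: in the total category of a fibration, being free from existential quantifiers amounts to lifting uniquely through the cocartesian arrows over projections. The comparison functor and its full faithfulness then come from a single commutative square, solved for each of two sides. The proof uses no pseudo-monads, no splitting and no exponentials, so the characterization holds over any base with finite products.
\end{abstract}

\section*{Introduction}

G\"odel's Dialectica interpretation \cite{Godel} assigns to each formula of arithmetic a formula $\exists x\,\forall y\,\alpha(x,y)$ with $\alpha$ quantifier-free. De Paiva \cite{dePaiva} made such formulae the objects of a category. Hyland \cite{Hyland} and Biering \cite{Biering} carried her construction over to fibrations, and Hofstra \cite{Hofstra} analysed the Dialectica fibration $\Dial(\qq)$ as the result of adding to $\qq$ first universal and then existential quantifiers.

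Trotta, Spadetto and de Paiva determined which fibrations arise in this way. They defined quantifier-free objects by a universal property, used them to define \emph{G\"odel fibrations}, and proved the following \cite[Theorem 4.7]{TSP}.

\begin{quote}
\emph{Over a cartesian closed base, a fibration $\pp$ with simple products and simple coproducts is equivalent to some $\Dial(\qq)$ precisely when it is a G\"odel fibration.}
\end{quote}

Their argument is carried out fibre by fibre. There an arrow from a quantifier-free $\alpha$ to $\exists y\,\beta(y)$ splits into a witness $t$ and a proof of $\beta(t)$, and both have to be followed through reindexings, units and counits. In the total category the witness and the proof together are just an arrow $\alpha\to\beta$. We reprove the theorem from this point of view, and the bookkeeping disappears.

\section*{Our contributions}

The theorem and the plan of treating one quantifier at a time belong to \cite{TSP}. We simplify the three steps that carry the work.

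\begin{enumerate}[wide=0pt]
\item \textit{We recognize a coproduct completion by one square.}
In \cite[Theorem 4.5]{TSP} the comparison functor is obtained from the universal property of the completion. Its full faithfulness is proved by factoring each vertical arrow into three pieces, in both fibrations, and then passing from fibres to total categories. Once quantifier-freeness is read as orthogonality (Lemma \ref{lem:orth}), square \eqref{eq:key} replaces all of this, including the universal property.

\item \textit{We find the quantifier-free objects of a completion without computing reindexed units.}
The calculations of \cite[Propositions 4.1 and 4.4]{TSP} reduce to composing with an identity arrow and to the uniqueness of a lifting (Proposition \ref{prop:free}).

\item \textit{We dispense with Skolemization.}
One must check that, in a Dialectica fibration, universal quantification preserves freeness from existential quantifiers. In \cite{TSP} this is implicit in the formula for simple products in terms of exponentials (Theorem 5.12 there). We obtain it in one line from the Beck--Chevalley condition (Proposition \ref{prop:prod}), so cartesian closure is never used.
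\end{enumerate}

Sections \ref{sec:total} and \ref{sec:dial} recall standard material. The proof proper is Lemma \ref{lem:orth} and Section \ref{sec:main}. We assume only the basic language of fibrations \cite{Jacobs}, and no result of \cite{TSP} or \cite{Hofstra} is used without proof.

\section*{Related work}

The closest later work is by Trotta, Weinberger and de Paiva \cite{TWP}, who extend the characterization to display maps along the lines of \cite{TSP}. The presentation of the coproduct completion that we use is the usual family construction, as in \cite[Section 3.1]{TWP}. The description of quantifiers in the total category is standard in B\'enabou's theory of fibrations \cite{Streicher}.

For indexed preorders, existential completions were characterized by Maietti and Trotta \cite{MT} and independently by Frey \cite{Frey}, and G\"odel doctrines are studied in \cite{TSPdoc}. In that setting witnesses need not be unique and there are no equations between proofs to check.

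The model for such results is the recognition of a category of families by its connected objects, see \cite{CV}. We also borrow two familiar arguments. The end of the proof of Proposition \ref{prop:free} is the usual one showing that a colocal equivalence between colocal objects is invertible. Proposition \ref{prop:prod} is a fibred form of the fact that the embedding into a free cocompletion preserves limits. We know of no earlier use of Lemma \ref{lem:orth} for this theorem, though the lemma is elementary and may be folklore.

\section{Quantifiers in the total category}\label{sec:total}

Throughout, $\B$ has finite products and fibrations are cloven, not necessarily split. A \bemph{projection} is an arrow of the form $K\cong I\times X\to I$. Projections include the identities, compose, and have pullbacks along all arrows, which are again projections. Allowing the isomorphism changes none of the notions below, because reindexing along an isomorphism is an equivalence.

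Let $\pp\colon\E\to\B$ be a fibration and $u\colon J\to I$ an arrow of $\B$. We write $\E_I$ for the fibre over $I$, $\E_u(\alpha,\gamma)$ for the set of arrows $\alpha\to\gamma$ over $u$, and $\bar u\colon u^*\gamma\to\gamma$ for the cartesian lifting. Composition with $\bar u$ is a bijection
\begin{equation}\label{eq:vert}
\E_J(\alpha,u^*\gamma)\cong\E_u(\alpha,\gamma).
\end{equation}
Arbitrary arrows can be reindexed. Given a pullback in $\B$ as on the left and $h\colon\alpha\to\gamma$ over $a$, let $u^*h$ be the unique arrow over $a'$ making the right-hand square commute:
\begin{equation}\label{eq:pb}
\vcenter{\xymatrix{L\ar[r]^{u'}\ar[d]_{a'} & K\ar[d]^{a}\\ J\ar[r]_{u} & I}}
\qquad\qquad
\vcenter{\xymatrix{u'^*\alpha\ar[r]^{\bar u'}\ar[d]_{u^*h} & \alpha\ar[d]^{h}\\ u^*\gamma\ar[r]_{\bar u} & \gamma}}
\end{equation}
\emph{The right-hand square is a pullback in $\E$.} Indeed, let $hx=\bar u y$. A mediating arrow must lie over the arrow into $L$ induced by $\pp x$ and $\pp y$. Exactly one $z$ over that arrow satisfies $\bar u'z=x$. It also satisfies $(u^*h)z=y$, since both sides lie over $\pp y$ and agree after the cartesian arrow $\bar u$.

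\begin{definition}
The fibration $\pp$ has \bemph{simple coproducts} if, for each projection $a$, the functor $a^*$ has a left adjoint $\Ex_a$ and the canonical map $\Ex_{a'}u'^*\to u^*\Ex_a$ is invertible for each pullback \eqref{eq:pb}. The latter is the \bemph{Beck--Chevalley condition} (BCC). \bemph{Simple products} are defined dually, with right adjoints $\All_a$.
\end{definition}

An arrow $\eta\colon\alpha\to\gamma$ over $a$ is \bemph{cocartesian} if precomposition with $\eta$ is a bijection $\E_f(\gamma,\delta)\to\E_{fa}(\alpha,\delta)$ for all $f$ and $\delta$. We call a cocartesian arrow over a projection an \bemph{introduction}, after the rule $\alpha(x)\vdash\exists x\,\alpha(x)$.

\begin{remark}[\textit{Simple coproducts}]\label{rem:sum}
By \eqref{eq:vert}, $\eta$ is cocartesian exactly when its vertical part $\alpha\to a^*\gamma$ is a universal arrow from $\alpha$ to $a^*$. Thus the introductions are, up to vertical isomorphism, the arrows $\eta_\alpha\colon\alpha\to\Ex_a\alpha$ whose vertical parts are the units. The map in the BCC is the vertical comparison from $\eta_{u'^*\alpha}$ to $u^*\eta_\alpha$. Hence $\pp$ has simple coproducts if and only if each $\alpha$ has an introduction over each projection out of $\pp\alpha$, and introductions are stable under reindexing.
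\end{remark}

\begin{remark}[\textit{Simple products}]\label{rem:prod}
Let $\pp$ have simple products, let $u$ in \eqref{eq:pb} be a projection, and let $\varepsilon\colon u^*\All_u\beta\to\beta$ be a counit. The BCC and the adjunction give
\[
\E_K(\alpha,a^*\All_u\beta)\cong\E_K(\alpha,\All_{u'}a'^*\beta)\cong\E_L(u'^*\alpha,a'^*\beta).
\]
Since the map in the BCC is the transpose of $a'^*\varepsilon$, this bijection becomes under \eqref{eq:vert}
\begin{equation}\label{eq:prod}
\E_a(\alpha,\All_u\beta)\cong\E_{a'}(u'^*\alpha,\beta),\qquad h\mapsto\varepsilon\circ u^*h.
\end{equation}
\end{remark}

An \bemph{equivalence} of fibrations is a fully faithful functor over $\B$ that reaches every object up to vertical isomorphism. It has a quasi-inverse over $\B$, and it preserves and reflects cartesian and cocartesian arrows. All properties of fibrations defined in this paper are invariant under equivalence. The \bemph{opposite} $\pp^{\op}$ has fibres $(\E_I)^{\op}$ and the same reindexing as $\pp$. Taking opposites preserves equivalences and exchanges simple products with simple coproducts.

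\section{The Dialectica construction}\label{sec:dial}

Let $\qq\colon\D\to\B$ be a fibration.

\medskip\noindent
\textbf{The two completions.} The category $\Sum(\qq)$ has:
\begin{itemize}
\item as \textbf{objects} over $I$, pairs $(a,\alpha)$ of a projection $a\colon K\to I$ and an object $\alpha$ of $\D_K$;
\item as \textbf{morphisms} $(a,\alpha)\to(b,\beta)$ over $f$, pairs $(f,\phi)$ where $\phi\colon\alpha\to\beta$ is an arrow of $\D$ with $b\circ\qq\phi=fa$.
\end{itemize}
Composition is componentwise. In the notation of \eqref{eq:pb}, the arrow $(u,\bar u')\colon(a',u'^*\alpha)\to(a,\alpha)$ is cartesian, by the universal properties of $L$ and $\bar u'$. So $\Sum(\qq)$ is a fibration over $\B$. The assignment $\iota\alpha=(1,\alpha)$ is a fully faithful functor $\iota\colon\qq\to\Sum(\qq)$ preserving cartesian arrows. An equivalence $\qq\simeq\rr$, applied to second components, gives $\Sum(\qq)\simeq\Sum(\rr)$.

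The triples $(I,X,\alpha)$ of \cite{Hofstra,TSP} are the objects in which $a$ is a chosen projection $I\times X\to I$. Every object is vertically isomorphic to one of these, so the two presentations are equivalent. The dual completion is $\Prod(\qq)=\Sum(\qq^{\op})^{\op}$.

\medskip\noindent
\textbf{The Dialectica fibration.} An object of $\Dial(\qq)$ over $I$ is a quadruple $(I,X,U,\alpha)$ with $\alpha$ in $\D_{I\times X\times U}$. A morphism to $(J,Y,V,\beta)$ over $f\colon I\to J$ consists of $f_0\colon I\times X\to Y$, $f_1\colon I\times X\times V\to U$ and a vertical arrow
\begin{equation}\label{eq:dial}
\alpha(i,x,f_1(i,x,v))\longrightarrow\beta(f(i),f_0(i,x),v),
\end{equation}
where reindexing is written as substitution. Morphisms are composed by substituting the terms and composing the reindexed vertical arrows.

\begin{lemma}[Hofstra \cite{Hofstra}]\label{lem:dial}
$\Dial(\qq)\simeq\Sum(\Prod(\qq))$.
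\end{lemma}
\begin{proof}
Up to vertical isomorphism, an object on the right is an $\alpha$ together with projections $I\times X\times U\to I\times X\to I$. A morphism over $f$ is an arrow of $\Prod(\qq)$ over some $\langle f\pi_I,f_0\rangle\colon I\times X\to J\times Y$. By \eqref{eq:vert} and the definition of $\Prod$, this is an arrow of $\qq^{\op}$ from $\beta(f(i),f_0(i,x),v)$ to $\alpha$ over some $\langle\pi_{I\times X},f_1\rangle\colon I\times X\times V\to I\times X\times U$. By \eqref{eq:vert} again, it is an arrow \eqref{eq:dial}. Under \eqref{eq:vert}, arrows compose by composing their base maps and their reindexed vertical parts, which is the rule of $\Dial(\qq)$.
\end{proof}

\section{Quantifier-free objects and G\"odel fibrations}\label{sec:qf}

The next two definitions are those of \cite[Section 3]{TSP}.

\begin{definition}\label{def:qf}
Let $\pp$ have simple coproducts. An object $\alpha$ of $\E_I$ is \bemph{$\Ex$-quantifier-free} if, for all $f\colon A\to I$, all $\beta$ in $\E_{A\times B}$ and all vertical $h\colon f^*\alpha\to\Ex_{\pi_A}\beta$, there is exactly one pair of an arrow $g\colon A\to B$ and a vertical arrow $\bar h\colon f^*\alpha\to\langle1,g\rangle^*\beta$ such that
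\begin{equation}\label{eq:qf}
h=\langle1,g\rangle^*(\mathrm{unit}_\beta)\circ\bar h.
\end{equation}
These objects are closed under reindexing and vertical isomorphism, so they form a full subfibration $\pp'$ of $\pp$. There are \bemph{enough} of them if every object is vertically isomorphic to some $\Ex_a\alpha$ with $\alpha$ in $\pp'$. For a fibration with simple products, the same notions applied to its opposite define (enough) \bemph{$\All$-quantifier-free} objects.
\end{definition}

\begin{definition}\label{def:godel}
For a fibration $\pp$ with simple products and simple coproducts, consider the conditions:
\begin{enumerate}[label=(G\arabic*)]
\item $\pp$ has enough $\Ex$-quantifier-free objects;
\item $\pp'$ is closed under the simple products of $\pp$, and so inherits them;
\item $\pp'$ has enough $\All$-quantifier-free objects.
\end{enumerate}
It is a \bemph{G\"odel fibration} if these hold and $\B$ is cartesian closed.
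\end{definition}

Call an object $\delta$ of $\E$ \bemph{orthogonal} if, for every introduction $\eta\colon\beta\to\gamma$, every arrow $\delta\to\gamma$ of the total category factors uniquely through $\eta$.

\begin{lemma}\label{lem:orth}
In a fibration with simple coproducts, an object is $\Ex$-quantifier-free if and only if all its reindexings are orthogonal. In particular, $\Ex$-quantifier-free objects are orthogonal.
\end{lemma}
\begin{proof}
Put $\delta=f^*\alpha$ in Definition \ref{def:qf}. By \eqref{eq:vert}, a pair $(g,\bar h)$ is an arrow $k\colon\delta\to\beta$ over a section $\langle1,g\rangle$ of $\pi_A$, that is, an arrow $k$ such that $\eta_\beta k$ is vertical. Equation \eqref{eq:qf} reads $h=\eta_\beta k$. So the definition asks that each reindexing $\delta$ satisfy the orthogonality condition for \emph{vertical} arrows $h$.

This restriction makes no difference. Let $\eta\colon\beta\to\gamma$ be an introduction and let $h\colon\delta\to\gamma$ lie over any $u$. Write $h=\bar uh_0$ with $h_0$ vertical. Because the right-hand square of \eqref{eq:pb} is a pullback, factorizations of $h$ through $\eta$ correspond bijectively to factorizations of $h_0$ through $u^*\eta$. The latter is an introduction by Remark \ref{rem:sum}.
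\end{proof}

\section{A short proof of the characterization}\label{sec:main}

\begin{proposition}\label{prop:rec}
If $\pp$ has simple coproducts and enough $\Ex$-quantifier-free objects, then $\Sum(\pp')\simeq\pp$.
\end{proposition}
\begin{proof}
Put $F(a,\alpha)=\Ex_a\alpha$. For objects $(a,\alpha)$ and $(b,\beta)$ of $\Sum(\pp')$, consider commutative squares in $\E$ of the form
\begin{equation}\label{eq:key}
\vcenter{\xymatrix{\alpha\ar[r]^{\phi}\ar[d]_{\eta_\alpha} & \beta\ar[d]^{\eta_\beta}\\ {\Ex_a\alpha}\ar[r]_{h} & {\Ex_b\beta.}}}
\end{equation}
Since $\eta_\alpha$ is cocartesian, each morphism $(f,\phi)$ determines exactly one $h$ over $f$. We call it $F(f,\phi)$, and uniqueness makes $F$ a functor over $\B$. Since $\alpha$ is orthogonal, each $h$ determines exactly one $\phi$, and applying $\pp$ to the square shows that $(\pp h,\phi)$ is a morphism. So $F$ is fully faithful. By hypothesis it reaches every object up to vertical isomorphism.
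\end{proof}

\begin{proposition}\label{prop:free}
For every fibration $\qq$, the fibration $\Sum(\qq)$ has simple coproducts and enough $\Ex$-quantifier-free objects, and $\iota$ is an equivalence $\qq\simeq\Sum(\qq)'$.
\end{proposition}
\begin{proof}
For a projection $b$, the arrow $(b,1)\colon(a,\alpha)\to(ba,\alpha)$ is cocartesian: the arrows $(ba,\alpha)\to(c,\gamma)$ over $f$ and the arrows $(a,\alpha)\to(c,\gamma)$ over $fb$ are both given by the $\phi\colon\alpha\to\gamma$ with $c\circ\qq\phi=fba$. By pasting of pullbacks, a reindexing of $(b,1)$ again has this form, up to isomorphism. By Remark \ref{rem:sum}, $\Sum(\qq)$ has simple coproducts, and up to isomorphism its introductions are the arrows $(b,1)$.

An arrow $\iota\delta\to(a,\alpha)$ is just an arrow $\phi\colon\delta\to\alpha$, and composing with $(b,1)$ leaves $\phi$ unchanged. So every $\iota\delta$ is orthogonal. As $u^*\iota\delta\cong\iota u^*\delta$, every $\iota\delta$ is $\Ex$-quantifier-free by Lemma \ref{lem:orth}. The introductions $\eta=(a,1)\colon\iota\alpha\to(a,\alpha)$ show that there are enough such objects.

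Finally, let $(a,\alpha)$ be $\Ex$-quantifier-free. Its orthogonality gives $s\colon(a,\alpha)\to\iota\alpha$ with $\eta s=1$. Then $\eta s\eta=\eta$, so $s\eta=1$ by orthogonality of $\iota\alpha$. Being invertible, $s$ is cartesian. Thus $(a,\alpha)$ is a reindexing of $\iota\alpha$, and lies in the image of $\iota$ up to vertical isomorphism.
\end{proof}

\begin{proposition}\label{prop:prod}
If $\qq\colon\D\to\B$ has simple products, then $\iota\colon\qq\to\Sum(\qq)$ preserves them.
\end{proposition}
\begin{proof}
Let $u\colon J\to I$ be a projection, $\beta$ an object of $\D_J$, and $(a,\alpha)$ an object over $I$. By \eqref{eq:prod},
\[
\Sum(\qq)_I\big((a,\alpha),\iota\All_u\beta\big)=\D_a(\alpha,\All_u\beta)\cong\D_{a'}(u'^*\alpha,\beta)=\Sum(\qq)_J\big(u^*(a,\alpha),\iota\beta\big).
\]
Since $u^*(1,h)=(1,u^*h)$, this bijection is $\iota\varepsilon\circ u^*(-)$. Hence $\iota\varepsilon$ exhibits $\iota\All_u\beta$ as $\All_u\iota\beta$.
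\end{proof}

\begin{theorem}\label{thm:main}
Let $\pp$ be a fibration with simple products and simple coproducts over a category $\B$ with finite products. Then $\pp\simeq\Dial(\qq)$ for some fibration $\qq$ if and only if $\pp$ satisfies \textup{(G1)--(G3)}. In particular, when $\B$ is cartesian closed, this happens if and only if $\pp$ is a G\"odel fibration.
\end{theorem}
\begin{proof}
Assume (G1)--(G3), and let $\qq$ be the full subfibration of $\All$-quantifier-free objects of $\pp'$. Proposition \ref{prop:rec}, applied to $\pp$ and to $(\pp')^{\op}$, and Lemma \ref{lem:dial} give
\[
\pp\simeq\Sum(\pp')\simeq\Sum(\Prod(\qq))\simeq\Dial(\qq).
\]
Conversely, by Lemma \ref{lem:dial} we may assume that $\pp=\Sum(\rr)$ with $\rr=\Prod(\qq)$. Proposition \ref{prop:free} for $\rr$ gives (G1) and an equivalence $\iota\colon\rr\simeq\pp'$. The same proposition for $\qq^{\op}$ shows that $\rr$ has simple products and enough $\All$-quantifier-free objects. Now (G2) follows from Proposition \ref{prop:prod} for $\rr$, and (G3) from $\rr\simeq\pp'$.
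\end{proof}

\begin{remark}
In \cite{TSP} fibrations are split, and the sign $\cong$ in the theorem denotes the equivalence constructed in the proof. The fibration $\qq$ found above is a full subfibration of $\pp$ closed under reindexing, so it is split whenever $\pp$ is. Theorem \ref{thm:main} therefore contains \cite[Theorem 4.7]{TSP}. Over a cartesian closed base one may also omit the standing hypothesis that $\pp$ has simple products and coproducts, see Appendix \ref{app}.
\end{remark}

\section{Conclusion}

An introduction has two universal properties. One governs arrows out of its codomain, and holds by definition. The other governs arrows into its codomain from quantifier-free objects, and is Lemma \ref{lem:orth}. Square \eqref{eq:key} uses each once, and the Dialectica characterization uses that square once per quantifier.

Apart from matching the notation of \cite{TSP}, we used only that projections contain the isomorphisms and are closed under composition and pullback. The same proof thus characterizes the fibrations $\Sum(\Prod(\qq))$ for any class of display maps with these properties, the kind of setting considered in \cite{TWP}. The arrows $\langle1,g\rangle$ of Definition \ref{def:qf} are then replaced by sections of display maps.

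\appendix
\section{Simple products over a cartesian closed base}\label{app}

This appendix is not used in the proof of Theorem \ref{thm:main}. Every $\Dial(\qq)$ has simple coproducts, by Proposition \ref{prop:free}. The next result, applied to $\Prod(\qq)$, shows that it also has simple products when $\B$ is cartesian closed. Over such a base, then, an arbitrary fibration is a G\"odel fibration exactly when it is equivalent to some $\Dial(\qq)$. The result and the formula in its proof are Hofstra's.

\begin{proposition}[Hofstra \cite{Hofstra}]
If $\B$ is cartesian closed and $\qq\colon\D\to\B$ has simple products, then so does $\Sum(\qq)$.
\end{proposition}
\begin{proof}
In any fibration, write $\delta\times Y$ for the reindexing of $\delta$ along the projection $\pp\delta\times Y\to\pp\delta$. This is functorial in $\delta$, by \eqref{eq:pb}. To obtain simple products it suffices to find, for each $\gamma$ over $I\times Y$, an object $P$ over $I$ with bijections $\E_v(\delta,P)\cong\E_{v\times Y}(\delta\times Y,\gamma)$ natural in the pair $(\delta,\,v\colon\pp\delta\to I)$. Indeed, by the Yoneda lemma these have the form \eqref{eq:prod}. Reading Remark \ref{rem:prod} backwards, the case $v=1$ is the adjunction and the general case is the BCC.

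In $\Sum(\qq)$ we may take $\gamma=(\pi_{I\times Y},\beta)$ with $\beta$ over $I\times Y\times X$. Let $e\colon I\times X^Y\times Y\to I\times Y\times X$ be $(i,t,y)\mapsto(i,y,t(y))$, and put $P=(\pi_I,\All e^*\beta)$, the product being taken along $I\times X^Y\times Y\to I\times X^Y$. For $\delta=(a,\alpha)$ with $a\colon K\to J$, and for $v\colon J\to I$, we have $\delta\times Y=(a\times Y,\alpha\times Y)$ and
\begin{align*}
\Sum(\qq)_v(\delta,P)
&=\bigsqcup_{g\colon K\to X^Y}\D_{\langle va,g\rangle}(\alpha,\All e^*\beta)\\
&\cong\bigsqcup_{g\colon K\to X^Y}\D_{\langle va,g\rangle\times Y}(\alpha\times Y,e^*\beta)\\
&\cong\bigsqcup_{\tilde g\colon K\times Y\to X}\D_{\langle va\times Y,\tilde g\rangle}(\alpha\times Y,\beta)
=\Sum(\qq)_{v\times Y}(\delta\times Y,\gamma).
\end{align*}
The first bijection is \eqref{eq:prod}. The second composes with the cartesian arrow $\bar e$ and replaces $g$ by its transpose $\tilde g$. Both commute with precomposition, which is the required naturality.
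\end{proof}

\end{document}
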